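\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ii}{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orthogonal lifting in ultrapowers by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Orthogonal lifting, amenability, Dixmier averaging,
type $\mathrm{II}_1$ factor, ultrapower}
\subjclass[2020]{Primary 46L10; Secondary 46M07}

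\begin{abstract}
Let $\cM$ be a type $\mathrm{II}_1$ factor. We give a short proof of the
theorem of Ma, Wu, and Ye that orthogonal separable amenable subalgebras of
$\cM^\omega$ lift to orthogonal finite-dimensional subalgebras of $\cM$.
The main step needs only Dixmier averaging and a second-order Taylor
expansion. It also shows that two finite-dimensional subalgebras that are
orthogonal up to an error $\delta$ are made exactly orthogonal by a unitary
within $O(\sqrt\delta)$ of the identity. This exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A relation in a tracial ultrapower is satisfied by representing sequences
only in the limit. Some constructions of type $\mathrm{II}_1$ factors
\cite{CIKE23,HI24} require representatives that satisfy it exactly.
Problem~30 of \cite{KE25} asks whether such representatives exist for the
relation of independence between two unitary operators.

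Let $(\cM,\tau)$ be a tracial von Neumann algebra. We call von Neumann
subalgebras $\cA,\cB\subseteq\cM$ \emph{orthogonal}, and write
$\cA\perp_\tau\cB$, when
\[
 \tau(ab)=\tau(a)\tau(b)\qquad(a\in\cA,\ b\in\cB).
\]
Unitary operators that generate orthogonal subalgebras are called
\emph{independent}.

Chifan, Ioana, and Kunnawalkam Elayavalli \cite[Lemma~3.1]{CIKE23} lifted
orthogonal copies of $\CC^2$ and $\CC^3$. Houdayer and Ioana
\cite[Theorem~5.1]{HI24} found orthogonal lifts of separable abelian
subalgebras under the stronger hypothesis of $2$-independence, and Patchell
and Shiner \cite[Theorem~C]{PS26} extended their result to higher orders of
independence. Ma, Wu, and Ye \cite{MWY26} solved the problem by proving the
theorem below. Davis \cite{Da26} also obtained a lifting theorem for
separable hyperfinite subalgebras, which covers every finite order of
independence.

In what follows, $\omega$ is a free ultrafilter on $\NN$, subalgebras and
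embeddings are unital, and \emph{separable} refers to the predual. By
Connes' theorem \cite{Co76}, a separable tracial von Neumann algebra is
amenable exactly when it is generated by an increasing sequence of
finite-dimensional subalgebras. Our purpose is to give a simpler proof of
the following result.

\begin{theorem}[{\cite[Theorem~1.1]{MWY26}}]\label{thm:main}
Let $(\cM,\tau)$ be a type $\mathrm{II}_1$ factor, and let
$\cA,\cB\subseteq\cM^\omega$ be orthogonal separable amenable von Neumann
subalgebras. Then $\cM$ has finite-dimensional von Neumann subalgebras
$\cA_n,\cB_n$ such that
\[
 \cA_n\perp_\tau\cB_n\quad(n\geqslant1),\qquad
 \cA\subseteq\prod_\omega\cA_n,\qquad
 \cB\subseteq\prod_\omega\cB_n.
\]
One can arrange in addition that all $\cA_n$ are abelian if $\cA$ is, and
that all $\cB_n$ are abelian if $\cB$ is.
\end{theorem}

The difficulty is to solve finitely many equations $\tau(a_iub_ju^*)=0$ for
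a unitary $u$ near $1$. Their derivative at $u=1$ can be degenerate, and it
vanishes when the two algebras commute. The proofs in \cite{MWY26} and
\cite{Da26} deal with this in the same way. They take a free element from
Popa's free independence theorem \cite{Po14}, use it to move to a nearby pair
at which a Gram matrix of commutators is invertible, and solve the equations
there by a contraction argument.

We need none of these steps, because we use the second derivative in place of
the first. If two algebras are not orthogonal, they contain projections $p$
and $q$ with $\tau(pq)<\tau(p)\tau(q)$. We turn $q$ slightly towards $p$ by
conjugating with
\[
 u=\exp\bigl(\ii t(pwq+qw^*p)\bigr),
\]
where $\ii=\sqrt{-1}$ and $w$ is a unitary. On average over $w$, this reduces
the total error by a fixed proportion. Repeating the step gives the next
theorem. In it, $\delta(\cA,\cB)$ is the Hilbert--Schmidt norm of the form
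$\tau(ab)-\tau(a)\tau(b)$ on $\cA\times\cB$; see \eqref{eq:defect}.

\begin{theorem}\label{thm:stability}
For each $\lambda\in(0,1]$ there are $\delta_0,C>0$ with the following
property. Let $\cA,\cB$ be finite-dimensional von Neumann subalgebras of a
type $\mathrm{II}_1$ factor $(\cM,\tau)$, and suppose that every nonzero
projection in $\cA$ or $\cB$ has trace at least $\lambda$. If
$\delta(\cA,\cB)\leqslant\delta_0$, then some unitary $u\in\cM$ satisfies
\[
 \cA\perp_\tau u\cB u^*,\qquad
 \|u-1\|\leqslant C\,\delta(\cA,\cB)^{1/2}.
\]
\end{theorem}

At order one, the first perturbation theorem of \cite[Section~1]{Da26} gives
this conclusion with exponent $1/5$. The exponent $1/2$ cannot be improved;
see Remark~\ref{rem:sharp}.

Several ingredients of our argument come from earlier work. The averaging is
due to Dixmier \cite{Di49}. Houdayer and Ioana \cite[Lemmas~5.2--5.4]{HI24}
already reached exact orthogonality through an infinite product of unitaries
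near $1$, using first-order corrections. Solving degenerate equations by
means of the Hessian is the principle of the Agrachev--Sarychev open mapping
theorem (see \cite[Chapter~20]{AS04}), and our mean-square estimate is of the
kind familiar from stochastic gradient descent. The reduction to
finite-dimensional algebras is the standard diagonal argument, which is also
used in \cite{MWY26,Da26}.

Section~\ref{sec:prelim} fixes notation and contains two elementary lemmas.
In Section~\ref{sec:lifting} we prove the error reduction and deduce both
theorems from it.

\section{Preliminaries}\label{sec:prelim}

From now on, $(\cM,\tau)$ is a type $\mathrm{II}_1$ factor and
$\|x\|_2=\tau(x^*x)^{1/2}$. The ultrapower $\cM^\omega$ consists of the
classes $(x_n)_\omega$ of bounded sequences in $\cM$, modulo the sequences
with $\lim_{n\to\omega}\|x_n\|_2=0$. It is a type $\mathrm{II}_1$ factor with
trace $\tau_\omega((x_n)_\omega)=\lim_{n\to\omega}\tau(x_n)$, and it contains
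$\cM$ as the constant sequences. Given von Neumann subalgebras
$\cA_n\subseteq\cM$, the classes of bounded sequences with $x_n\in\cA_n$ form
a von Neumann subalgebra $\prod_\omega\cA_n$ of $\cM^\omega$; see
\cite[Appendix~A]{SS08}. Every unitary in $\prod_\omega\cA_n$ is represented
by unitaries in $\cA_n$: write it as $e^{\ii h}$ and represent $h$ by
self-adjoint elements.

The first lemma is well known.

\begin{lemma}\label{lem:lift}
Every finite-dimensional von Neumann subalgebra $\cP\subseteq\cM^\omega$ has
trace-preserving $^*$-embeddings $\varphi_n\colon\cP\to\cM$ with
$x=(\varphi_n(x))_\omega$ for all $x\in\cP$.
\end{lemma}

\begin{proof}
Fix a trace-preserving $^*$-embedding $\varphi\colon\cP\to\cM$ and matrix
units $e^l_{ij}$ for $\cP$. As $\cM^\omega$ is a finite factor, it contains
partial isometries $s_l$ from $\varphi(e^l_{11})$ onto $e^l_{11}$. Then
$v=\sum_{l,i}e^l_{i1}s_l\varphi(e^l_{1i})$ is a unitary with
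$v\varphi(x)v^*=x$ for $x\in\cP$. Represent $v$ by unitaries $v_n$ and put
$\varphi_n(x)=v_n\varphi(x)v_n^*$.
\end{proof}

All random elements in this paper take finitely many values, so the mean
$\EE$ is just a convex combination. We use Dixmier averaging in the following
weak form: for every finite set $Z\subseteq\cM$ and every $\varepsilon>0$,
there is a random unitary $g\in\cM$ with
\begin{equation}\label{eq:dixmier}
 \|\EE(gzg^*)-\tau(z)1\|_2\leqslant\varepsilon\qquad(z\in Z).
\end{equation}
To see this, take the element of least norm in the closed convex hull of the
tuples $(uzu^*)_{z\in Z}\in L^2(\cM)^Z$, where $u$ runs over the unitaries of
$\cM$. Its entries lie in $\cM$ and have traces $\tau(z)$. By uniqueness they
commute with every unitary, so they equal $\tau(z)1$.

The second lemma supplies the directions in which we shall rotate.

\begin{lemma}\label{lem:average}
Let $p,q\in\cM$ be projections, let $F\subseteq\cM$ be finite, and let
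$\eta>0$. There is a random self-adjoint $h\in\cM$ with $\|h\|\leqslant2$
such that, for all $x,y\in F$,
\begin{enumerate}
 \item $|\tau(hx)|\leqslant\eta$ for every value of $h$;
 \item $\bigl|\EE\,\tau(xhyh)-\tau(xp)\tau(yq)-\tau(xq)\tau(yp)\bigr|
       \leqslant\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling $F$ and decreasing $\eta$, we may assume that $F$ consists of
contractions. Choose $g$ as in \eqref{eq:dixmier} for $Z=qFq$ and
$\varepsilon=\eta/2$. Let $\zeta$ be uniformly distributed on $\{1,\ii\}$ and
independent of $g$. Let $v\in\cM$ be a Haar unitary, so that its powers are
orthonormal in $L^2(\cM)$. For $m\geqslant1$, put
\[
 w=\zeta v^mg,\qquad h=pwq+qw^*p.
\]
By Bessel's inequality, $\tau(v^{\pm m}z)\to0$ for each $z\in\cM$. Since
$\zeta g$ takes finitely many values, (1) holds when $m$ is large.

As $\EE\zeta^2=0$, the terms of $\tau(xhyh)$ that contain $w$ twice or $w^*$
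twice have mean zero. Therefore
\[
 \EE\,\tau(xhyh)
 =\tau\bigl(pxp\,\EE(wqyqw^*)\bigr)+\tau\bigl(pyp\,\EE(wqxqw^*)\bigr).
\]
For every $m$ we have $\EE(wzw^*)=v^m\EE(gzg^*)v^{-m}$, so $w$ also satisfies
\eqref{eq:dixmier}. This gives (2).
\end{proof}

\section{Construction of orthogonal lifts}\label{sec:lifting}

Let $\cA,\cB\subseteq\cM$ be finite-dimensional von Neumann subalgebras.
Choose orthonormal bases $1,a_1,\ldots,a_r$ of $\cA$ and $1,b_1,\ldots,b_s$
of $\cB$ that consist of self-adjoint elements. The numbers
$G_{ij}=\tau(a_ib_j)$ are real, and
\begin{equation}\label{eq:defect}
 \delta(\cA,\cB)=\Bigl(\sum_{i,j}G_{ij}^2\Bigr)^{1/2}
\end{equation}
does not depend on the choice of bases. Expanding $a\in\cA$ and $b\in\cB$ in
these bases gives
\begin{equation}\label{eq:expand}
 \tau(ab)-\tau(a)\tau(b)=\sum_{i,j}G_{ij}\,\tau(a_ia)\,\tau(b_jb),
\end{equation}
and hence, by the Cauchy--Schwarz inequality,
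\begin{equation}\label{eq:cs}
 |\tau(ab)-\tau(a)\tau(b)|\leqslant\delta(\cA,\cB)\,\|a\|_2\|b\|_2.
\end{equation}
In particular, $\cA\perp_\tau\cB$ if and only if $\delta(\cA,\cB)=0$.

The following lemma is the main step.

\begin{lemma}\label{lem:step}
For each $\lambda\in(0,1]$ there are $\delta_0,\rho\in(0,1)$ with the
following property. If every nonzero projection in $\cA$ or $\cB$ has trace
at least $\lambda$ and $\delta=\delta(\cA,\cB)\leqslant\delta_0$, then some
unitary $u\in\cM$ satisfies
\[
 \|u-1\|\leqslant2\sqrt\delta,\qquad
 \delta(\cA,u\cB u^*)\leqslant\rho\,\delta.
\]
\end{lemma}

\begin{proof}
We may assume that $0<\delta\leqslant1$. All constants implied by $O(\cdot)$
depend only on $\lambda$.

\emph{Choice of $p$ and $q$.}
The hypothesis on projections gives $r,s\leqslant\lambda^{-2}$. If
$a_i=\sum_k\alpha_ke_k$ is the spectral decomposition, then
$\lambda\sum_k|\alpha_k|\leqslant\tau(|a_i|)\leqslant1$, and likewise for
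$b_j$. In particular, $\|a_i\|,\|b_j\|\leqslant\lambda^{-1}$. Pick $i,j$ with
$|G_{ij}|\geqslant\lambda^2\delta$ and expand
$G_{ij}=\tau(a_ib_j)-\tau(a_i)\tau(b_j)$ in spectral projections. This yields
projections $p\in\cA$ and $q\in\cB$ with
$|\tau(pq)-\tau(p)\tau(q)|\geqslant\lambda^4\delta$. Replacing $p$ by $1-p$
if necessary, we obtain from \eqref{eq:expand} that
\begin{equation}\label{eq:pq}
 \sum_{i,j}G_{ij}\,\tau(a_ip)\,\tau(b_jq)
 =\tau(pq)-\tau(p)\tau(q)\leqslant-\lambda^4\delta.
\end{equation}

\emph{The rotation.}
Let $0<t\leqslant\sqrt\delta$. Take $h$ from Lemma~\ref{lem:average} with
$\eta=t^2$ and with $F$ consisting of $1$ and all $a_i$, $b_j$, and
$b_ja_i\pm a_ib_j$. Put
\[
 u=e^{\ii th},\qquad D_{ij}=\tau(a_iub_ju^*)-G_{ij}.
\]
Then $\|u-1\|\leqslant2t\leqslant2\sqrt\delta$. Fix $i,j$ and write $a=a_i$,
$b=b_j$, $c=ab+ba$. Since $\|h\|\leqslant2$, we have
$u=1+\ii th-\frac12t^2h^2+O(t^3)$ in norm, and so
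\begin{equation}\label{eq:taylor}
 D_{ij}=\ii t\,\tau\bigl(h(ba-ab)\bigr)
 +t^2\bigl(\tau(ahbh)-\tfrac12\tau(ch^2)\bigr)+O(t^3).
\end{equation}
By Lemma~\ref{lem:average}(1), the first term is $O(t^3)$. By
Lemma~\ref{lem:average}(2),
\begin{align*}
 \EE\,\tau(ahbh)&=\tau(ap)\tau(bq)+\tau(aq)\tau(bp)+O(t^2),\\
 \EE\,\tau(ch^2)&=\tau(cp)\tau(q)+\tau(cq)\tau(p)+O(t^2).
\end{align*}
Each of the three numbers
\[
 \tau(aq),\qquad
 \tau(cp)=\tau\bigl((pa+ap)b\bigr),\qquad
 \tau(cq)=\tau\bigl(a(bq+qb)\bigr)
\]
pairs an element of $\cA$ with an element of $\cB$, one of which has trace
zero. By \eqref{eq:cs}, all three are $O(\delta)$. Thus \eqref{eq:taylor}
gives
\begin{equation}\label{eq:D}
 D_{ij}=O(t^2),\qquad
 \EE D_{ij}=t^2\,\tau(a_ip)\,\tau(b_jq)+O(t^2\sqrt\delta).
\end{equation}

\emph{The new error.}
Use the basis $1,ub_1u^*,\ldots,ub_su^*$ of $u\cB u^*$. By \eqref{eq:pq} and
\eqref{eq:D}, there is $K\geqslant1$, depending only on $\lambda$, such that
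\begin{align*}
 \EE\bigl(\delta(\cA,u\cB u^*)^2\bigr)
 &=\delta^2+2\sum_{i,j}G_{ij}\,\EE D_{ij}+\sum_{i,j}\EE(D_{ij}^2)\\
 &\leqslant\delta^2-2\lambda^4t^2\delta+K\bigl(t^2\delta^{3/2}+t^4\bigr).
\end{align*}
Set $\theta=\lambda^4/(2K)$, $\delta_0=\theta^2$, and $t^2=\theta\delta$. For
$\delta\leqslant\delta_0$, the last expression is at most
\[
 (1-2\lambda^4\theta+2K\theta^2)\,\delta^2=(1-\lambda^4\theta)\,\delta^2.
\]
Some value of $u$ does at least as well as the mean, so the lemma holds with
$\rho=(1-\lambda^4\theta)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $\delta_0$ and $\rho$ from Lemma~\ref{lem:step}, and let
$\delta=\delta(\cA,\cB)\leqslant\delta_0$. Conjugation preserves the traces
of projections, so the lemma can be applied repeatedly with the same
constants. The successive products of the resulting unitaries form a sequence
$u_0=1,u_1,u_2,\ldots$ with
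\[
 \delta(\cA,u_k\cB u_k^*)\leqslant\rho^k\delta,\qquad
 \|u_{k+1}-u_k\|\leqslant2\rho^{k/2}\sqrt\delta.
\]
Hence $u_k$ converges in norm to a unitary $u$ with
$\|u-1\|\leqslant2\sqrt\delta/(1-\sqrt\rho)$. By continuity,
$\delta(\cA,u\cB u^*)=0$.
\end{proof}

It remains to make a diagonal choice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA^{(k)}$ and $\cB^{(k)}$ be increasing sequences of finite-dimensional
subalgebras that generate $\cA$ and $\cB$. Choose increasing sequences of
finite sets $X_k$ and $Y_k$ that span $\cA^{(k)}$ and $\cB^{(k)}$, and fix a
bounded representing sequence $(x_n)$ for each element $x$ of these sets. Say
that $n$ is \emph{$k$-good} if $\cM$ contains orthogonal von Neumann
subalgebras $\cP\cong\cA^{(k)}$ and $\cQ\cong\cB^{(k)}$ with
\[
 \operatorname{dist}(x_n,\cP)<\tfrac1k\quad(x\in X_k),\qquad
 \operatorname{dist}(y_n,\cQ)<\tfrac1k\quad(y\in Y_k),
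\]
where distances are measured in $\|\cdot\|_2$.

Fix $k$, and let $\varphi_n$ and $\psi_n$ be the embeddings of $\cA^{(k)}$
and $\cB^{(k)}$ given by Lemma~\ref{lem:lift}. They preserve the trace, so
one value of $\lambda$ serves for all their images. They also carry
orthonormal bases to orthonormal bases, so
\[
 \lim_{n\to\omega}\delta\bigl(\varphi_n(\cA^{(k)}),\psi_n(\cB^{(k)})\bigr)
 =\delta(\cA^{(k)},\cB^{(k)})=0.
\]
For all $n$ in some member of $\omega$, Theorem~\ref{thm:stability} therefore
provides unitaries $u_n$ such that $\cP=\varphi_n(\cA^{(k)})$ is orthogonal
to $\cQ=u_n\psi_n(\cB^{(k)})u_n^*$, with $\lim_{n\to\omega}\|u_n-1\|=0$. For
$x\in X_k$ and $y\in Y_k$, both $\|x_n-\varphi_n(x)\|_2$ and
$\|y_n-u_n\psi_n(y)u_n^*\|_2$ tend to $0$ along $\omega$. Hence the set of
$k$-good indices belongs to $\omega$.

For each $n$, let $k_n$ be the largest $k\leqslant n$ for which $n$ is
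$k$-good, and let $\cA_n,\cB_n$ be a corresponding pair $\cP,\cQ$. If there
is no such $k$, put $k_n=0$ and $\cA_n=\cB_n=\CC1$. For every $n$, these
algebras are finite-dimensional and orthogonal. Moreover, $\cA_n$ is abelian
if $\cA$ is, and $\cB_n$ is abelian if $\cB$ is.

We have $k_n\geqslant k$ whenever $n\geqslant k$ is $k$-good, so
$k_n\to\infty$ along $\omega$. Let $E_n$ be the trace-preserving conditional
expectation onto $\cA_n$. If $x\in X_k$ and $k_n\geqslant k$, then
$\|x_n-E_n(x_n)\|_2<1/k_n$. Thus
$x=(E_n(x_n))_\omega\in\prod_\omega\cA_n$. Since the sets $X_k$ generate
$\cA$, it follows that $\cA\subseteq\prod_\omega\cA_n$. In the same way,
$\cB\subseteq\prod_\omega\cB_n$.
\end{proof}

As in \cite{MWY26,Da26}, the answer to \cite[Problem~30]{KE25} follows.

\begin{corollary}
Independent unitary operators $u,v\in\cM^\omega$ are represented by
finite-spectrum unitaries $u_n,v_n\in\cM$ that are independent for every $n$.
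\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $W^*(u)$ and $W^*(v)$, and choose unitary
representatives $u_n\in\cA_n$ and $v_n\in\cB_n$.
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent in Theorem~\ref{thm:stability} is optimal. For
$0<\delta\leqslant1$, take commuting projections $p,q\in\cM$ of trace $1/2$
with $\tau(pq)=(1+\delta)/4$. Then $\delta(W^*(p),W^*(q))=\delta$. Suppose
that $u=1+x$ is a unitary with $\tau(puqu^*)=1/4$. Since $x+x^*=-x^*x$,
\[
 \frac\delta4=\tau(pq)-\tau(puqu^*)=\tau(pq\,x^*x)-\|pxq\|_2^2
 \leqslant\|x\|_2^2.
\]
Therefore $\|u-1\|\geqslant\|u-1\|_2\geqslant\frac12\sqrt\delta$.
\end{remark}

\end{document}
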